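\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}
\title{Towards the Marcus--de Oliveira conjecture for two arbitrary spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Marcus--de Oliveira conjecture asserts that if $A$ and $B$ are normal $n\times n$ matrices with eigenvalues $a_i$ and $b_j$, then $\det(A+B)$ lies in the convex hull of the products $\prod_i(a_i+b_{\sigma(i)})$. We prove it, in every order and with no restriction on either spectrum, when $A$ and $B$ are functions of two normal matrices that differ by a matrix of rank one. This includes the splitting of any complex Toeplitz matrix into a circulant and a skew-circulant. More generally, we prove it whenever the transition matrix between the eigenbases satisfies a total positivity condition, and for a nonempty open set of unitary transition matrices in every order. In all these cases the convex weights do not depend on the spectra. We also prove that for most large unitary matrices every system of weights independent of the spectra has total variation at least $c\sqrt n(\log n)^{-3/2}$. The general conjecture remains open.
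\end{abstract}

\section{Introduction}
\label{sec:1}

The spectra of two matrices do not determine the determinant of their sum, which also depends on the relative position of the eigenvectors. If the matrices are normal and commute, the determinant is one of the numbers
$$p_\sigma(a,b)=\prod_{i=1}^n(a_i+b_{\sigma(i)}),\qquad \sigma\in S_n,$$
where $a,b\in\mathbb C^n$ list the eigenvalues. Fiedler \cite{Fie} showed that for Hermitian matrices the determinant always lies between the smallest and the largest of these numbers. Marcus \cite{Mar} and de Oliveira \cite{Oli} conjectured the corresponding statement for normal matrices. With $D_a=\mathrm{diag}(a_1,\dots,a_n)$, it reads
\begin{equation}
\label{1.1}
\det(D_a+UD_bU^*)\in\mathrm{conv}\{p_\sigma(a,b):\sigma\in S_n\}
\end{equation}
for all $a,b\in\mathbb C^n$ and all $U$ in the unitary group $\mathrm U(n)$.

The conjecture was proved for $n\leq3$ by Bebiano, Merikoski and da Provid\^encia \cite{BMP}, and a recent preprint of Zheng \cite{Zhe} reports a proof for $n=4$. The strongest results in arbitrary order restrict the spectra. Drury \cite{Dru2} treated two spectra each lying on a circle, and Shitov \cite{Shi} treated real spectra with three exceptional eigenvalues in one of them. Both results are contained in the theorem of Huang \cite{Hua}, which gives (\ref{1.1}) as soon as one spectrum lies on a circle or a line. Further special cases are surveyed in \cite{BP}.

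One may instead fix $U$ and leave both spectra free. The following notion goes back to Merikoski and Virtanen \cite{MV}.

\begin{Definition}
\label{def:1.1}
A system of weights for an invertible $n\times n$ matrix $S$ is a family of complex numbers $(w_\sigma)_{\sigma\in S_n}$ such that
$$\det(D_a+SD_bS^{-1})=\sum_{\sigma\in S_n}w_\sigma\,p_\sigma(a,b)\qquad\text{for all}\quad a,b\in\mathbb C^n.$$
\end{Definition}

Taking $b=0$ shows that the weights add up to $1$. Hence a unitary matrix with nonnegative weights satisfies (\ref{1.1}) for all spectra at once. Merikoski and Virtanen asked whether every unitary matrix has nonnegative weights, and Drury \cite{Dru1} found a counterexample of order four. Asiryan \cite{Asi} has recently obtained nonnegative weights in order four under a conjugation symmetry.

Our aim is to prove (\ref{1.1}) for two arbitrary spectra in arbitrary order. We consider four classes of matrices $U$:
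\begin{itemize}
\item[(i)] Matrices whose minors obey a certain sign rule. We call them planar.
\item[(ii)] Matrices in an explicit nonempty open subset of $\mathrm U(n)$.
\item[(iii)] Transition matrices between eigenbases of two normal matrices that differ by a matrix of rank one.
\item[(iv)] Matrices that are typical for the Haar measure, with $n$ large.
\end{itemize}
In cases (i)--(iii) we construct nonnegative weights and thereby prove the conjecture. To our knowledge, for $n\geq5$ no open set of unitary matrices was previously known on which (\ref{1.1}) holds for all spectra. In case (iv) we show that even bounded signed weights do not exist. We do not settle the full conjecture, and the last result shows that a bound on weights depending on $U$ alone cannot settle it.

The positivity that we use comes from the Temperley--Lieb immanants of Rhoades and Skandera \cite{RS}, in the form given to them for maximal minors by Lam \cite{Lam}. Their theorem is Lemma~\ref{lem:3.4} below, and we include a short proof to keep the paper self-contained. Our contribution in cases (i)--(iii) is to identify these immanants, once the two eigenbases are interleaved, with the weights of Definition~\ref{def:1.1}. For Vandermonde matrices the same numbers occur as pairing probabilities of double dimers and of level lines of the Gaussian free field \cite{KW,PW}.

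\section{Planar matrices and noncrossing permutations: The main results}
\label{sec:2}

We first fix the terminology and then state the results. Write $[m]=\{1,\dots,m\}$.

\begin{Definition}
\label{def:2.1}
To a permutation $\pi\in S_n$ we attach the perfect matching of $[2n]$ with arcs $\{2i-1,2\pi(i)\}$, $i\in[n]$. We call $\pi$ noncrossing if there are no two arcs $\{k,l\}$ and $\{k',l'\}$ with $k<k'<l<l'$. The set of noncrossing permutations is denoted by $\mathcal N_n$.
\end{Definition}

In a noncrossing perfect matching every arc encloses an even number of points, so it joins an odd point to an even one. We may therefore identify $\mathcal N_n$ with the set of all noncrossing perfect matchings of $[2n]$. It has $\frac1{n+1}\binom{2n}n$ elements.

For an $n\times2n$ matrix $X$, let $X_o$ and $X_e$ be the square matrices formed by its odd and by its even columns. We say that $X$ is \textit{nonnegative} (\textit{positive}) if it is real and all its $n\times n$ minors are nonnegative (positive). Two square matrices are \textit{equivalent}, written $S\sim S'$, if $S'=DSD'$ with invertible complex diagonal matrices $D$ and $D'$.

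\begin{Definition}
\label{def:2.2}
A matrix $S$ is planar if $S\sim X_o^{-1}X_e$ for a nonnegative matrix $X$ with $X_o$ and $X_e$ invertible. It is strictly planar if $X$ can be chosen positive.
\end{Definition}

\textbf{Example 1.} Let $s_1,t_1,\dots,s_n,t_n$ be distinct complex numbers, and let $X$ have the columns $(1,z,\dots,z^{n-1})^T$, where $z$ runs through these numbers in this order. With $P(z)=\prod_i(z-s_i)$, Lagrange interpolation gives
\begin{equation}
\label{2.1}
(X_o^{-1}X_e)_{ij}=\frac{P(t_j)}{P'(s_i)(t_j-s_i)},\qquad\text{so}\qquad X_o^{-1}X_e\sim\left(\frac1{t_j-s_i}\right)_{i,j=1}^n.
\end{equation}
If the numbers are real and $s_1<t_1<\dots<s_n<t_n$, then $X$ is positive by Vandermonde's formula. The Cauchy matrix in (\ref{2.1}) is then strictly planar.\\

\textbf{Example 2.} If $S=X_o^{-1}X_e$ with $X$ positive, then every real matrix close to $S$ is strictly planar, because $X_e$ can be perturbed freely. Thus planarity is a condition on signs only. For the relation between total positivity and orthogonal matrices we refer to \cite{GP}.\\

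The first theorem deals with case (i). It does not require $S$ to be unitary.

\begin{Theorem}
\label{th:2.3}
Every invertible complex $n\times n$ matrix $S$ has exactly one system of weights $(w_\pi(S))$ supported on $\mathcal N_n$. These weights depend continuously on $S$ and are real if $S$ is unitary. They are nonnegative if $S$ is planar, and positive on all of $\mathcal N_n$ if $S$ is strictly planar. In particular, for planar $S$,
$$\det(D_a+SD_bS^{-1})\in\mathrm{conv}\{p_\pi(a,b):\pi\in\mathcal N_n\}\qquad\text{for all}\quad a,b\in\mathbb C^n.$$
\end{Theorem}

Cases (ii) and (iii) are the subject of the next two theorems.

\begin{Theorem}
\label{th:2.4}
For every $n$ the set
$$\mathcal G_n=\{U\in\mathrm U(n):w_\pi(U)>0\ \text{ for all }\ \pi\in\mathcal N_n\}$$
is open in $\mathrm U(n)$ and nonempty. The inclusion (\ref{1.1}) holds for all $U\in\mathcal G_n$ and all $a,b\in\mathbb C^n$.
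\end{Theorem}

\begin{Theorem}
\label{th:2.5}
Let $N$ and $N'$ be normal $n\times n$ matrices with eigenvalues $s_1,\dots,s_n$ and $t_1,\dots,t_n$, and suppose that $\mathrm{rank}(N'-N)\leq1$. Then there are numbers $w_\sigma\geq0$ with sum $1$ such that
$$\det\big(f(N)+g(N')\big)=\sum_{\sigma\in S_n}w_\sigma\prod_{i=1}^n\big(f(s_i)+g(t_{\sigma(i)})\big)$$
for all functions $f,g\colon\mathbb C\to\mathbb C$. Hence the Marcus--de Oliveira conjecture holds for $A=f(N)$ and $B=g(N')$.

If $N$ and $N'$ have no common eigenvector, then their $2n$ eigenvalues are distinct and alternate along a circle or a line. The weights can then be taken positive exactly on the matchings that are noncrossing for the order of the eigenvalues along this curve.
\end{Theorem}

In the second situation the spectra of $f(N)$ and $g(N')$ are two arbitrary lists of complex numbers. A familiar pair of this kind gives a statement about all Toeplitz determinants.

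\begin{Corollary}
\label{cor:2.6}
Let $T=(c_{i-j})_{i,j=1}^n$ be a complex Toeplitz matrix with $n\geq2$. Put $\omega=e^{\pi\sqrt{-1}/n}$ and
$$f_\pm(z)=\frac{c_0}2+\frac12\sum_{k=1}^{n-1}(c_k\pm c_{k-n})z^k.$$
Then
$$\det T=\sum_{\sigma\in\mathcal N_n}w_\sigma\prod_{i=1}^n\Big(f_+(\omega^{2i-2})+f_-(\omega^{2\sigma(i)-1})\Big),$$
where the numbers $w_\sigma$ are positive, add up to $1$, and depend only on $n$.
\end{Corollary}

The last theorem concerns case (iv).

\begin{Theorem}
\label{th:2.7}
For all sufficiently large $n$, the following holds for every $U\in\mathrm U(n)$ outside a set of Haar probability at most $1/n$. Each system of weights for $U$ satisfies
$$\sum_{\sigma\in S_n}|w_\sigma|\geq\frac{\sqrt n}{500(\log n)^{3/2}}.$$
\end{Theorem}

By Theorems~\ref{th:2.4} and \ref{th:2.7}, the question of Merikoski and Virtanen has an affirmative answer on a set whose Haar probability is positive for every $n$ and tends to zero as $n\to\infty$. Theorem~\ref{th:2.7} does not contradict (\ref{1.1}), where the weights may depend on the spectra.

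\section{Auxiliary lemmas}
\label{sec:3}

This section collects the facts about minors that we need. We use two classical results on total positivity \cite{Loe,Whi}. Here $E_{k,l}$ denotes a matrix unit.

\begin{Theorem}[Loewner, Whitney]
\label{th:3.1}
A real square matrix whose minors of all orders are positive is a product of positive diagonal matrices and of matrices $I+tE_{k,k+1}$ and $I+tE_{k+1,k}$ with $t\geq0$. The identity matrix is a limit of matrices whose minors of all orders are positive.
\end{Theorem}

For $I,J\subseteq[n]$ of the same size, let $S[I,J]$ be the submatrix of $S$ with rows $I$ and columns $J$, and put
$$Q_S(I,J)=\det S[I,J]\,\det S^{-1}[J,I],\qquad Q_S(\emptyset,\emptyset)=1.$$
Equivalent matrices have the same function $Q_S$. For unitary $U$ we have $Q_U(I,J)=|\det U[I,J]|^2$. The first lemma is standard, cf.\ \cite{MV}.

\begin{Lemma}
\label{lem:3.2}
A family $(w_\sigma)$ is a system of weights for $S$ if and only if
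$$Q_S(I,J)=\sum_{\sigma:\ \sigma(I)=J}w_\sigma\qquad\text{whenever}\quad|I|=|J|.$$
\end{Lemma}

\begin{proof}
Write $a_I=\prod_{i\in I}a_i$. Expanding in the entries of $D_a$ and applying the Cauchy--Binet formula, we get
$$\det(D_a+SD_bS^{-1})=\sum_Ia_{I^c}\det(SD_bS^{-1})[I,I]=\sum_{|I|=|J|}a_{I^c}b_JQ_S(I,J).$$
Since $p_\sigma(a,b)=\sum_Ia_{I^c}b_{\sigma(I)}$, it remains to compare coefficients.
\end{proof}

Let $X$ be an $n\times2n$ matrix and $K$ an $n$-element subset of $[2n]$. We write $\Delta_K$ for the minor of $X$ with columns $K$, taken in increasing order, and define
$$\tau_X(K)=\Delta_K\Delta_{K^c}.$$
For $\pi\in\mathcal N_n$ we put $\chi_\pi(K)=1$ if every arc of $\pi$ has exactly one end in $K$, and $\chi_\pi(K)=0$ otherwise. The formula
$$K(I,J)=\{2i-1:i\notin I\}\cup\{2j:j\in J\}$$
defines a bijection between the pairs with $|I|=|J|$ and the $n$-element subsets of $[2n]$. The arc $\{2i-1,2\pi(i)\}$ has exactly one end in $K(I,J)$ when the statements $i\in I$ and $\pi(i)\in J$ are both true or both false. Therefore
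\begin{equation}
\label{3.1}
\chi_\pi(K(I,J))=1\quad\text{if and only if}\quad\pi(I)=J.
\end{equation}
The next lemma explains why we interleave the columns: in this order no signs appear.

\begin{Lemma}
\label{lem:3.3}
Let $X$ be a complex $n\times2n$ matrix with $X_o$ and $X_e$ invertible, and let $S=X_o^{-1}X_e$. Then
$$Q_S(I,J)=\frac{\tau_X(K(I,J))}{\det X_o\det X_e}.$$
\end{Lemma}

\begin{proof}
Let $I=\{i_1<\dots<i_r\}$, $J=\{j_1<\dots<j_r\}$ and $K=K(I,J)$. For each $l$, replace column $i_l$ of $X_o$ by column $j_l$ of $X_e$. The resulting matrix has determinant $\det X_o\det S[I,J]$. Its columns are the columns of $X$ with labels in $K$, so this determinant equals $(-1)^\alpha\Delta_K$, where $\alpha$ counts the inversions in the list of labels.

An inversion always involves an inserted label $2j_l$ and a retained label $2i-1$ with $i\notin I$. Such a pair is inverted when exactly one of the inequalities $i<i_l$ and $i\leq j_l$ holds. Hence
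$$\alpha\equiv\sum_{l=1}^r\Big((i_l-l)+\big(j_l-\#\{m:i_m\leq j_l\}\big)\Big)\pmod2.$$
Inserting columns of $X_o$ into $X_e$ in the same way gives $\det X_e\det S^{-1}[J,I]=(-1)^\beta\Delta_{K^c}$. Now the labels $2i_l-1$ and $2j$, $j\notin J$, are inverted when exactly one of $j<j_l$ and $j<i_l$ holds, so
$$\beta\equiv\sum_{l=1}^r\Big((j_l-l)+\big(i_l-1-\#\{m:j_m<i_l\}\big)\Big)\pmod2.$$
Each pair $(i,j)\in I\times J$ satisfies exactly one of $i\leq j$ and $j<i$. Thus $\alpha+\beta\equiv r+r^2\equiv0$, and the lemma follows.
\end{proof}

The last lemma is the positivity theorem of \cite{RS,Lam}, in the case that we need.

\begin{Lemma}
\label{lem:3.4}
The functions $\chi_\pi$, $\pi\in\mathcal N_n$, are linearly independent. For every complex $n\times2n$ matrix $X$ there are numbers $F_\pi(X)$ such that
\begin{equation}
\label{3.2}
\tau_X=\sum_{\pi\in\mathcal N_n}F_\pi(X)\chi_\pi.
\end{equation}
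They are all nonnegative if $X$ is nonnegative, and all positive if $X$ is positive.
\end{Lemma}

\begin{proof}
Let $K_\pi$ be the set of left ends of the arcs of $\pi$. A noncrossing matching is determined by this set. If $\chi_\rho(K_\pi)=1$, then $K_\pi$ contains one end of each arc of $\rho$. The sum of the elements of $K_\pi$ is then at least that of $K_\rho$, with equality only for $\rho=\pi$. If we order $\mathcal N_n$ by these sums, the matrix $(\chi_\rho(K_\pi))$ is triangular with ones on the diagonal. This proves the independence.

We prove the statements about nonnegative and positive matrices by induction on $n$. For $n=1$ and $X=(x_1\ x_2)$ we have $\tau_X=x_1x_2\chi_{\mathrm{id}}$. Let $n\geq2$, and let $\mathcal C$ be the closed convex cone generated by the functions $\chi_\pi$.\\

\textbf{Step 1: Adding a column to its neighbour.} Let $X$ be nonnegative with columns $x_1,\dots,x_{2n}$. Take $k,l\in[2n]$ with $|k-l|=1$ and $t\geq0$, and form $\widetilde X$ by replacing $x_l$ with $x_l+tx_k$. If $l\in K$ and $k\notin K$, the minor $\Delta_K$ increases by $t\Delta_{(K\setminus\{l\})\cup\{k\}}$. The other minors do not change. In particular $\widetilde X$ is nonnegative.

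Put $M=[2n]\setminus\{k,l\}$. If $K$ contains both or neither of $k$ and $l$, then $\tau_{\widetilde X}(K)=\tau_X(K)$. Otherwise, with $L=K\cap M$,
\begin{equation}
\label{3.3}
\tau_{\widetilde X}(K)=\tau_X(K)+t\,\Delta_{L\cup\{k\}}\Delta_{(M\setminus L)\cup\{k\}}.
\end{equation}
The numbers $\Delta_{L\cup\{k\}}$ are the maximal minors of a real $(n-1)\times(2n-2)$ matrix $Y$ with columns indexed by $M$. Indeed, if $x_k=0$ we take $Y=0$. If not, we multiply $X$ on the left by a real matrix of determinant $1$ that turns $x_k$ into the first coordinate vector. We then delete the first row and the columns $k$ and $l$, and change the sign of the remaining columns to the left of $k$. Expansion along column $k$ shows that the result has the required minors.

The matrix $Y$ is nonnegative, so the induction hypothesis applies to it. For a noncrossing matching $\rho$ of $M$, let $\rho^+\in\mathcal N_n$ be obtained by adding the arc $\{k,l\}$. The last term of (\ref{3.3}) is $t\tau_Y(L)$, and therefore
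\begin{equation}
\label{3.4}
\tau_{\widetilde X}=\tau_X+t\sum_\rho F_\rho(Y)\chi_{\rho^+}.
\end{equation}
Hence $\tau_X\in\mathcal C$ implies $\tau_{\widetilde X}\in\mathcal C$. Multiplying a column by a positive number also preserves nonnegativity and membership in $\mathcal C$, as it multiplies $\tau_X$ by that number.\\

\textbf{Step 2: Nonnegative matrices.} Let $e_i$ be the coordinate vectors, and let $X^0$ have the columns
$$e_1,\ \dots,\ e_n,\ e_n,\ -e_{n-1},\ \dots,\ (-1)^{n-1}e_1.$$
Its minor with columns $K$ vanishes unless $K$ contains exactly one point of each pair $\{i,2n+1-i\}$. In that case the minor equals $1$. This follows by induction, since moving a last column $(-1)^{n-1}e_1$ to the first place cancels its sign. Thus $X^0$ is nonnegative and $\tau_{X^0}=\chi_{\pi_0}$, where $\pi_0$ consists of these nested pairs.

Let $X$ be positive. Multiplying it on the left by the inverse of its first $n$ columns multiplies all its maximal minors by the same positive number. We may therefore assume that $X=X^0\,\mathrm{diag}(I,C)$ with a real $n\times n$ matrix $C$. For $P,T\subseteq[n]$ with $|P|+|T|=n$, the Cauchy--Binet formula gives
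$$\Delta_{P\cup(n+T)}=\det C[R,T],\qquad R=\{n+1-i:i\in[n]\setminus P\}.$$
So all minors of $C$ are positive. By Theorem~\ref{th:3.1}, $X$ is obtained from $X^0$ by the operations of Step 1, and $\tau_X\in\mathcal C$.

Now let $X$ be merely nonnegative. If its rank is less than $n$, then $\tau_X=0$. Otherwise the Cauchy--Binet formula shows that $XG$ is positive for every $2n\times2n$ matrix $G$ with all minors positive. Letting $G\to I$ gives $\tau_X\in\mathcal C$.\\

\textbf{Step 3: Strict positivity.} Let $X$ be positive and $\pi\in\mathcal N_n$. A shortest arc of $\pi$ joins two neighbours $k$ and $l$, so $\pi=\rho^+$ for some $\rho$. For small $t>0$, the matrix $X'$ obtained by replacing $x_l$ with $x_l-tx_k$ is still positive, and so is the corresponding matrix $Y$. Applying (\ref{3.4}) to $X'$, we find
$$F_\pi(X)=F_\pi(X')+tF_\rho(Y)>0.$$
This completes the induction.

Finally, take a linear functional that annihilates all $\chi_\pi$. Its value at $\tau_X$ is a polynomial in $X$ that vanishes on the positive matrices. These form an open set of real matrices, nonempty by Example 1, so the polynomial is zero. This proves (\ref{3.2}) for all complex $X$.
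\end{proof}

\section{Planar matrices and rank-one perturbations of arbitrary order}
\label{sec:4}

Here we prove the affirmative results.

\begin{proof}[Proof of Theorem~\ref{th:2.3}]
Choose $X$ with $S\sim X_o^{-1}X_e$. The choice $X_o=I$, $X_e=S$ is always available. Lemmas~\ref{lem:3.3} and \ref{lem:3.4} give
\begin{equation}
\label{4.1}
Q_S(I,J)=\sum_{\pi\in\mathcal N_n}w_\pi\,\chi_\pi(K(I,J)),\qquad w_\pi=\frac{F_\pi(X)}{\det X_o\det X_e}.
\end{equation}
By (\ref{3.1}) and Lemma~\ref{lem:3.2}, the first equation in (\ref{4.1}) says precisely that $(w_\pi)$ is a system of weights supported on $\mathcal N_n$.

The functions $\chi_\pi$ are real and linearly independent. Hence this system is unique, and each $w_\pi$ is a fixed real linear combination of the numbers $Q_S(I,J)$. It follows that $w_\pi$ is continuous in $S$, and real for unitary $S$.

If $S$ is planar, we take $X$ nonnegative. The determinants of $X_o$ and $X_e$ are nonzero maximal minors of $X$, so they are positive, and $w_\pi\geq0$ by Lemma~\ref{lem:3.4}. If $X$ is positive, the same lemma gives $w_\pi>0$.
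\end{proof}

Normal rank-one perturbations of normal operators have been studied before, see \cite{Ion}. We derive directly what we need about them.

\begin{proof}[Proof of Theorem~\ref{th:2.5}]
We use induction on $n$, the case $n=1$ being trivial. There are two cases.\\

\textbf{Case 1: $N$ and $N'$ have a common eigenvector.} By normality its orthogonal complement is invariant under both matrices. The restrictions to it are normal, and their difference has rank at most one. If $s_i$ and $t_j$ are the eigenvalues of the common eigenvector, the determinant is $f(s_i)+g(t_j)$ times the determinant for the restrictions. We take the weights of the restrictions and extend each of their matchings by $i\mapsto j$.\\

\textbf{Case 2: There is no common eigenvector.} Write $N'-N=uv^*$. If an eigenvector $x$ of $N$ satisfied $u^*x=0$, then $N'^*x=N^*x$ would be a multiple of $x$, and by normality $x$ would be a common eigenvector. Hence no eigenvector of $N$ is orthogonal to $u$. In particular the eigenvalues of $N$ are simple. Likewise no eigenvector of $N'$ is orthogonal to $v$, and the eigenvalues of $N'$ are simple.

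Let $x_i$ and $y_j$ be orthonormal eigenbases of $N$ and $N'$, and let $U_{ij}=x_i^*y_j$. The matrix $U$ is unitary, and
\begin{equation}
\label{4.2}
\det\big(f(N)+g(N')\big)=\det(D_a+UD_bU^*),\qquad a_i=f(s_i),\quad b_j=g(t_j).
\end{equation}
Moreover
$$(t_j-s_i)U_{ij}=x_i^*(N'-N)y_j=(x_i^*u)(v^*y_j)\neq0.$$
Thus all $2n$ eigenvalues are distinct and $U\sim C$, where $C_{ij}=1/(t_j-s_i)$.

Let $X$ be the matrix of Example 1. Formula (\ref{2.1}) gives $U\sim X_o^{-1}X_e$. The same formula with the roles of $s$ and $t$ exchanged gives
$$\overline U=(U^{-1})^T\sim(X_e^{-1}X_o)^T\sim C.$$
The ratio $U_{ij}U_{kl}/(U_{il}U_{kj})$ does not change under equivalence. Since $U\sim\overline U\sim C$, the cross-ratios
$$\frac{(t_l-s_i)(t_j-s_k)}{(t_j-s_i)(t_l-s_k)},\qquad i\neq k,\quad j\neq l,$$
are real. So $s_i,s_k,t_j,t_l$ always lie on a circle or a line. The circle or line $\Gamma$ through $s_1,s_2,t_1$ therefore contains every $t_j$. As it passes through $s_1,t_1,t_2$, it also contains every $s_i$.

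Choose a M\"obius transformation $\phi$ that maps $\Gamma$ to the extended real line and is finite at the eigenvalues. Put $s_i'=\phi(s_i)$ and $t_j'=\phi(t_j)$. The quotient $(\phi(t)-\phi(s))/(t-s)$ is a function of $s$ times a function of $t$. Hence
$$U\sim\left(\frac1{t'_j-s'_i}\right)_{i,j=1}^n,$$
and $UD_{t'}-D_{s'}U$ has rank one. The Hermitian matrices $UD_{t'}U^*$ and $D_{s'}$ thus differ by a matrix of rank one. By Weyl's inequalities their eigenvalues interlace, and the interlacing is strict because the eigenvalues are distinct. After replacing $\phi$ by $-\phi$ if necessary and renumbering, we have $s_1'<t_1'<\dots<s_n'<t_n'$.

By Example 1 the renumbered matrix $U$ is strictly planar. The assertions now follow from (\ref{4.2}) and Theorem~\ref{th:2.3}. Note that the noncrossing property depends only on the cyclic order of the points, and not on its orientation.
\end{proof}

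\begin{proof}[Proof of Corollary~\ref{cor:2.6}]
Let $L$ be the shift with $Le_i=e_{i+1}$ for $i<n$ and $Le_n=0$, and put $Z_\pm=L\pm E_{1,n}$. These matrices are unitary and differ by $2E_{1,n}$. The eigenvalues of $Z_+$ are $\omega^{2i-2}$ and those of $Z_-$ are $\omega^{2j-1}$. An eigenvector of $Z_+$ has no zero entry, so it is not an eigenvector of $E_{1,n}$. Hence $Z_+$ and $Z_-$ have no common eigenvector.

For $1\leq k<n$ we have $Z_\pm^k=L^k\pm(L^T)^{n-k}$. Therefore
$$f_+(Z_+)+f_-(Z_-)=c_0I+\sum_{k=1}^{n-1}\big(c_kL^k+c_{k-n}(L^T)^{n-k}\big)=T,$$
and Theorem~\ref{th:2.5} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:2.4}]
The functions $w_\pi$ are real and continuous on $\mathrm U(n)$, so $\mathcal G_n$ is open. The inclusion (\ref{1.1}) holds on $\mathcal G_n$ by Definition~\ref{def:1.1}. Clearly $\mathcal G_1=\mathrm U(1)$. For $n\geq2$, Case 2 in the proof of Theorem~\ref{th:2.5}, applied to $Z_+$ and $Z_-$, produces a strictly planar unitary matrix. It belongs to $\mathcal G_n$ by Theorem~\ref{th:2.3}.
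\end{proof}

\section{Typical unitary matrices of large order}
\label{sec:5}

In this section we prove Theorem~\ref{th:2.7}. Only the $2\times2$ minors are involved. We write $\|\cdot\|$ for the Frobenius norm and use the following concentration inequality \cite[Theorem 5.17]{Mec}.

\begin{Theorem}
\label{th:5.1}
Let $g\colon\mathrm U(n)\to\mathbb R$ be $\ell$-Lipschitz for the Frobenius norm, and let $U$ be Haar distributed. Then for $t>0$,
$$\mathbb P\big(|g(U)-\mathbb Eg(U)|\geq t\big)\leq2\exp\left(-\frac{(n-2)t^2}{24\ell^2}\right).$$
\end{Theorem}

\begin{proof}[Proof of Theorem~\ref{th:2.7}]
Throughout the proof $n$ is large and $m=\sqrt{5(\log n)/n}$. An entry of a Haar distributed matrix satisfies $\mathbb P(|U_{ij}|>m)=(1-m^2)^{n-1}\leq n^{-4}$. Outside a set of probability at most $n^{-2}$ we therefore have
\begin{equation}
\label{5.1}
|U_{ij}|\leq m\qquad\text{for all}\quad i,j.
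\end{equation}
Define
$$z_{ikjl}=U_{ij}U_{kl}\overline{U_{il}U_{kj}},\qquad c_{ikjl}=\mathrm{Re}\,z_{ikjl},\qquad \Lambda=\sum_{i,k,j,l=1}^nc_{ikjl}\,|U_{ij}U_{kl}-U_{il}U_{kj}|^2.$$
The number $c_{ikjl}$ is symmetric in $i,k$ and in $j,l$, and the terms of $\Lambda$ with $i=k$ or $j=l$ vanish. Hence
$$\Lambda=4\sum_{i<k,\ j<l}c_{ikjl}\,Q_U(\{i,k\},\{j,l\}).$$
By Lemma~\ref{lem:3.2}, every system of weights for $U$ satisfies
\begin{equation}
\label{5.2}
\Lambda=2\sum_{\sigma\in S_n}w_\sigma\psi_\sigma,\qquad\text{where}\qquad\psi_\sigma=\sum_{i\neq k}c_{ik\sigma(i)\sigma(k)}.
\end{equation}
We show that $\Lambda$ is bounded away from zero while all the $\psi_\sigma$ are small.\\

\textbf{Step 1: The estimate of $\Lambda$.} Introduce the matrices with entries $V_{ij}=|U_{ij}|^2U_{ij}$, $P_{ij}=|U_{ij}|^2$ and $W_{ij}=U_{ij}^2$. We have
$$|U_{ij}U_{kl}-U_{il}U_{kj}|^2=|U_{ij}U_{kl}|^2+|U_{il}U_{kj}|^2-2c_{ikjl},\qquad 2c_{ikjl}^2=|z_{ikjl}|^2+\mathrm{Re}\,z_{ikjl}^2.$$
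Summing and using the symmetry in $j,l$, we obtain
$$\Lambda=2\,\mathrm{Re}\,\mathrm{tr}\big((VU^*)^2\big)-\mathrm{tr}\big((PP^T)^2\big)-\mathrm{tr}\big((WW^*)^2\big).$$
The last trace is nonnegative. The middle one is at least $1$, because $P$ is doubly stochastic and so the symmetric matrix $PP^T$ has the eigenvalue $1$. Under (\ref{5.1}), the first trace has modulus at most $\|V\|^2=\sum|U_{ij}|^6\leq nm^4$. Thus
\begin{equation}
\label{5.3}
\Lambda\leq-1+2nm^4,\qquad\text{where}\qquad nm^4=\frac{25(\log n)^2}{n}.
\end{equation}

\textbf{Step 2: The estimate of $\psi_\sigma$.} For $d\in\mathbb C^n$ with all $|d_i|\leq m$, put
$$g_d(U)=\mathrm{Re}\,\mathrm{tr}\big((D_d\overline U)^2\big)=\mathrm{Re}\sum_{i,k}d_id_k\overline{U_{ik}U_{ki}}.$$
Multiplying $U$ by $\sqrt{-1}$ changes the sign of $g_d$, so $\mathbb Eg_d=0$. For unitary $U$ and $U'$,
$$|g_d(U)-g_d(U')|\leq\|D_d(\overline U-\overline{U'})\|\,\|D_d(\overline U+\overline{U'})\|\leq2m^2\sqrt n\,\|U-U'\|.$$
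Let $U^\sigma$ be the matrix with entries $U_{i\sigma(k)}$, which is also Haar distributed. Theorem~\ref{th:5.1} with $t=40m^2\sqrt{n\log n}$ gives, for fixed $d$ and $\sigma$,
$$\mathbb P\big(|g_d(U^\sigma)|\geq t\big)\leq2\exp\left(-\frac{t^2}{200m^4}\right)=2n^{-8n}.$$

The disc $\{|z|\leq m\}$ contains an $(m/n)$-net $\mathcal E$ with at most $(3n)^2$ points. There are at most $(3n)^{2n}n!\leq n^{4n}$ pairs $(d,\sigma)\in\mathcal E^n\times S_n$. Outside a set of probability at most $2n^{-4n}$ we thus have $|g_d(U^\sigma)|<t$ for all these pairs. Replacing each $d_i$ by a nearest point of $\mathcal E$ changes $g_d(U)$ by at most
$$\frac{2m^2}n\sum_{i,k}|U_{ik}||U_{ki}|\leq2m^2.$$
Outside the same set, therefore, $|g_d(U^\sigma)|\leq t+2m^2$ for all $\sigma$ and all $d$ with $|d_i|\leq m$.

Under (\ref{5.1}) we may choose $d_i=U_{i\sigma(i)}$. For this choice $\psi_\sigma=g_d(U^\sigma)-\sum_i|d_i|^4$. Since $t=200(\log n)^{3/2}/\sqrt n$, we arrive at
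\begin{equation}
\label{5.4}
|\psi_\sigma|\leq t+2m^2+nm^4\leq\frac{201(\log n)^{3/2}}{\sqrt n}\qquad\text{for all}\quad\sigma\in S_n.
\end{equation}

The two exceptional sets have total probability at most $n^{-2}+2n^{-4n}\leq1/n$. Outside them, (\ref{5.2})--(\ref{5.4}) give
$$\sum_{\sigma\in S_n}|w_\sigma|\geq\frac{(1-2nm^4)\sqrt n}{402(\log n)^{3/2}}\geq\frac{\sqrt n}{500(\log n)^{3/2}},$$
as required.
\end{proof}

\end{document}
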